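\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{A short proof that fibers with positive marginals are connected
in bivariate logistic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of Hara,
Takemura and Yoshida on logistic regression with two equally spaced
covariates. The theorem says that the moves which displace two successes by
opposite vectors connect every fiber with at least one trial in each cell.
We first connect tables with equal row sums. We then bring unequal row sums
closer by a form of the Euclidean algorithm. No separation theorem and no
classification of sign patterns is needed.
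\end{abstract}

\section{Introduction}

The method of \cite{ds} carries out an exact conditional test by a random
walk on a fiber, the set of tables sharing the observed sufficient statistic.
The moves of the walk must connect that fiber. A Markov basis connects all
fibers at once, but for logistic regression such bases are very large. Far
fewer moves suffice if at least one trial is made at every level, as
\cite{cddh} found for one equally spaced covariate. Related results and
problems are discussed by \cite{ry} and \cite{yoshida}.

For two covariates, \citet[Theorem 3]{hty} showed that it is enough to
displace two successes at a time by opposite vectors. Their proof reduces the
$L_1$ distance between two tables. It uses the univariate case, a separation
lemma for lattice points, and an analysis of sign patterns in five cases,
with subcases nested five deep and several inner inductions. \cite{knt}
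generalized the separation lemma, but we know of no second proof of the
connectivity theorem itself.

Here we prove the full theorem by a different route. Tables with the same row
sums are easily connected, so we may rearrange the rows as we like, provided
that the sufficient statistic is kept. To find a move which brings the row
sums of two tables closer, we push all successes to the left ends of their
rows. There the Euclidean algorithm supplies a candidate. We then slide the
successes back into the fiber so that the candidate becomes a move. By
symmetry we never need more than half of the room available for sliding, and
this makes the last step easy.

Induction on a distance is the method of \cite{ta}, and our distance is the
usual transportation distance on a line. The device of laying a shorter
displacement along a longer one and inspecting the cell reached occurs in
\cite{hty}. The proof relies on no result from these papers.

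Section \ref{sec:rows} fixes the notation and treats tables with equal row
sums. Section \ref{sec:main} states the theorem. Section \ref{sec:examples}
shows by examples that two conjectured extensions of it fail, and Section
\ref{sec:remarks} contains some remarks. The Appendix gives two lemmas and
the proof of the theorem.

\section{Tables with equal row sums}
\label{sec:rows}

Suppose that $n_{jk}\ge 1$ trials are made in the cell $(j,k)$, where
$1\le j\le J$ and $1\le k\le K$, and that the log odds of success in this
cell is $\mu+\alpha j+\beta k$. The $n_{jk}$ are constant on a fiber, so we
record only the successes. Thus a \emph{table} is an integer array
$x=(x_{jk})$ with $0\le x_{jk}\le n_{jk}$. The column index $j$ increases to
the right and the row index $k$ increases upward. Write
$x_{+k}=\sum_j x_{jk}$ for the row sums. A \emph{fiber} consists of all
tables with given values of
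\[
 \sum_k x_{+k},\qquad \sum_k k\,x_{+k},\qquad M(x):=\sum_{j,k} j\,x_{jk}.
\]
We call $M(x)$ the \emph{moment} of $x$.

We picture the cell $(j,k)$ as holding $x_{jk}$ black balls and
$n_{jk}-x_{jk}$ white balls. Every cell holds at least one ball. Let
$(j(a),k(a))$ denote the cell of a ball $a$. A \emph{transfer} $a\to b$ swaps
a black ball $a$ with a white ball $b$. Its \emph{displacement} is
$(j(b)-j(a),\,k(b)-k(a))$. A transfer with displacement $(1,0)$ is a
\emph{right step}, and one with displacement $(-1,0)$ is a \emph{left step}.
These steps keep the row sums and change the moment by $1$ and $-1$,
respectively.

If a black ball lies strictly to the left of a white ball in the same row,
then a right step is available between their columns. To see this, pick one
ball from each intermediate cell and look at the first change of color. The
mirror statement holds for left steps.

\begin{proposition}
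\label{prop:rows}
Let $x$ and $y$ have the same row sums and the same moment. Then $x$ can be
changed into $y$ by repeatedly making a right step and a left step together,
on four distinct balls.
\end{proposition}

\begin{proof}
Put $G_{jk}=\sum_{i\le j}(x_{ik}-y_{ik})$. Then $G_{0k}=G_{Jk}=0$ and
$\sum_{j,k}G_{jk}=M(y)-M(x)=0$. If $x\ne y$, then $G$ takes both signs. In
some row $k$ take a maximal interval $j_1\le j<j_2$ on which $G_{jk}>0$. We
have $x_{j_1k}>y_{j_1k}$ and $x_{j_2k}<y_{j_2k}$, so $x$ has a black ball in
$(j_1,k)$ and a white ball in $(j_2,k)$. Hence $x$ admits a right step whose
only effect on $G$ is to lower one positive entry by $1$. Likewise it admits
a left step which raises one negative entry by $1$.

If the two steps share a cell, these two entries are neighbors in a row.
Their difference shows that $x-y\ge2$ in the shared cell if both steps need a
black ball there, and that $x-y\le-2$ if both need a white ball. So the four
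balls can be chosen distinct. The two steps lower $\sum|G_{jk}|$ by $2$, and
we conclude by induction.
\end{proof}

For $K=1$ this is the theorem of \cite{cddh} on univariate logistic
regression, of which a proof is given in \citet[Theorem 1]{hty}.

Call a row, or a table, \emph{left-justified} if it admits no left step. In
such a row no white ball lies strictly to the left of a black one. The row is
therefore filled with black balls from the left, and is determined by its
sum. \emph{Right-justified} is defined in the same way. Let $x^L$ and $x^R$
be the left-justified and the right-justified table with the row sums of $x$,
and put
\[
 \lambda(x)=M(x)-M(x^L),\qquad \rho(x)=M(x^R)-M(x).
\]
Making left steps from $x$ for as long as possible leads to $x^L$ in exactly
$\lambda(x)$ steps. Similarly $\rho(x)$ right steps lead to $x^R$.

\section{Connectivity of fibers for two covariates}
\label{sec:main}

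In this section we allow the row sums to change. Let $e_p$ be the array with
$1$ in the cell $p$ and $0$ in all other cells.

\begin{definition}
The set $\mathcal B$ consists of the moves
$e_{p_1}-e_{p_2}-e_{p_3}+e_{p_4}$, where $p_1,\dots,p_4$ are cells, not
necessarily distinct, with $p_1-p_2=p_3-p_4$.
\end{definition}

Together with the opposite changes in the numbers of failures, these are
exactly the moves $\mathcal B_{\Lambda(A\otimes B)}$ of \cite{hty}. Two
tables are \emph{connected} if they are joined by a sequence of tables whose
successive differences lie in $\mathcal B$. Since $\mathcal B=-\mathcal B$,
this is an equivalence relation. Two transfers with opposite displacements,
made on four distinct balls, add a move of $\mathcal B$ and give a table in
the same fiber. In particular, the tables in Proposition \ref{prop:rows} are
connected.

\begin{theorem}[\cite{hty}]
\label{thm:main}
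If $n_{jk}\ge1$ for all $j$ and $k$, then any two tables in the same fiber
are connected by $\mathcal B$.
\end{theorem}

The proof, in the Appendix, is by induction on the distance
\begin{equation}
\label{eq:distance}
 \Phi(x,y)=\sum_{l=1}^{K-1}|F_l|,\qquad
 F_l=\sum_{k\le l}(x_{+k}-y_{+k}),
\end{equation}
which depends only on the row sums. Lemma \ref{lem:euclid} finds two
transfers in $x^L$ which lower $\Phi$ and whose vertical displacements
cancel. Lemma \ref{lem:slide} returns to the fiber and makes their horizontal
displacements cancel as well.

\section{Examples}
\label{sec:examples}

The two examples of this section show the limits of Theorem \ref{thm:main}
and are not used in its proof. Let $\ell$ be an affine function of the
levels. Suppose that $x_p=n_p$ wherever $\ell(p)<0$, and that $x_p=0$
wherever $\ell(p)>0$. For $y$ in the fiber of $x$, the sum
$\sum_p\ell(p)(y_p-x_p)$ vanishes and has no negative term. Hence $y$ can
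differ from $x$ only where $\ell=0$.

\subsection{Moves between neighboring cells}

Take $J=7$, $K=4$, all $n_p=1$ and $\ell=j+2k-9$. The zeros of $\ell$ are
$(7,1)$, $(5,2)$, $(3,3)$, $(1,4)$. Give $x$ the entries $1,0,0,1$ there. The
only other table in its fiber has the entries $0,1,1,0$. The move between the
two has $p_1-p_2=\pm(2,-1)$ or $\pm(4,-2)$. So the coordinates of $p_1-p_2$
cannot be restricted to $0,\pm1$, contrary to Conjecture 2 of \cite{hty}.

\subsection{Three covariates}

Take the levels $(i,j,k)\in\{0,\dots,5\}\times\{0,\dots,3\}^2$, all $n_p=3$
and $\ell=3i+4j+5k-15$. The zeros of $\ell$ are
\[
 q_1=(5,0,0),\quad q_2=(1,3,0),\quad q_3=(0,0,3),\quad q_4=(2,1,1).
\]
Up to a factor, their only affine relation is $q_1+q_2+q_3=3q_4$. This
relation appears in \cite{knt}, in an example where separation fails in
dimension three. The entries $1,1,1,0$ and $0,0,0,3$ give two tables in one
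fiber, yet no nonzero move of the form in Section \ref{sec:main} is supported
on these four cells. So Conjecture 1 of \cite{hty}, which extends Theorem
\ref{thm:main} to any number of covariates, fails for three covariates.

\section{Concluding remarks}
\label{sec:remarks}

Our proof is constructive. It joins $x$ to $y$ by a path on which at most
$\Phi(x,y)/2$ moves change the row sums. Every other move on the path
consists of a right step and a left step.

The proof also shows what is special about two covariates. Once the row sums
are given, only one scalar constraint remains, namely the moment. It can be
relaxed to an inequality in Lemma \ref{lem:euclid} and restored by unit steps
in Lemma \ref{lem:slide}. It would be useful to know which moves have to be
added for three covariates.

\section*{Appendix}
\appendix

\section{A Euclidean lemma}

Let $x$ and $y$ be tables in the same fiber, and let $F_l$ be as in
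(\ref{eq:distance}). Call a transfer $a\to b$
\begin{itemize}
\item a \emph{rise} if $k(a)<k(b)$ and $F_l>0$ for $k(a)\le l<k(b)$;
\item a \emph{fall} if $k(b)<k(a)$ and $F_l<0$ for $k(b)\le l<k(a)$.
\end{itemize}
Its \emph{height} is $|k(b)-k(a)|$. A rise $a\to b$ and a fall $a'\to b'$
have disjoint ranges of $l$, so
\begin{equation}
\label{eq:order}
 k(a)<k(b)\le k(b')<k(a')\quad\text{or}\quad k(b')<k(a')\le k(a)<k(b).
\end{equation}
Making both of them in a table with the row sums of $x$ lowers the distance
$\Phi$ to $y$ by the sum of their heights.

\begin{lemma}
\label{lem:euclid}
Suppose that $\Phi(x,y)>0$ and $\lambda(x)\le\lambda(y)$. Then $x^L$ has a
rise $a\to b$ and a fall $a'\to b'$ of equal height, on four distinct balls,
such that
\begin{equation}
\label{eq:columns}
 j(b)+j(b')\le j(a)+j(a').
\end{equation}
\end{lemma}

\begin{proof}
No row of $x^L-y^L$ has entries of both signs. So $y^L$ is obtained from
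$x^L$ by transfers $a_i\to b_i$ on distinct balls, with the $a_i$ in rows
where $x_{+k}>y_{+k}$ and the $b_i$ in rows where $x_{+k}<y_{+k}$. The
pairing is arbitrary, so we may number both the $a_i$ and the $b_i$ from the
bottom row upward. Since
\[
 F_l=\#\{i\mid k(a_i)\le l\}-\#\{i\mid k(b_i)\le l\},
\]
each $a_i\to b_i$ is then a rise or a fall.

These rises have the same total height $H>0$ as these falls, because
$\sum kx_{+k}=\sum ky_{+k}$. Let $\theta$ and $\theta'$ be the least ratio of
horizontal displacement to height among the rises and among the falls,
respectively. Then
\[
 H(\theta+\theta')\le M(y^L)-M(x^L)=\lambda(x)-\lambda(y)\le0 .
\]
Hence $x^L$ has a rise $a\to b$ and a fall $a'\to b'$ on four distinct balls,
with displacements $(t,h)$ and $(t',-h')$, such that
\begin{equation}
\label{eq:slopes}
 t/h+t'/h'\le0 .
\end{equation}
Among all such pairs in $x^L$ choose one with $h+h'$ least. It suffices to
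show that $h=h'$, since (\ref{eq:slopes}) then becomes (\ref{eq:columns}).

Suppose not. Reversing the order of the rows interchanges rises and falls, so
we may assume $h<h'$. By (\ref{eq:slopes}),
\[
 j(a')-t\ \ge\ j(a')+\frac{h}{h'}\,t'
 \ =\ \Bigl(1-\frac{h}{h'}\Bigr)j(a')+\frac{h}{h'}\,j(b')\ \ge\ 1 .
\]
So there is a ball $c$ in row $k(a')-h$ and column $\min\{j(a')-t,\,J\}$.
This row lies strictly between those of $b'$ and $a'$, so by (\ref{eq:order})
$c$ is none of our four balls.

If $c$ is white, replace $a'\to b'$ by the fall $a'\to c$. It has height $h$
and horizontal displacement at most $-t$, so (\ref{eq:slopes}) still holds.

If $c$ is black, replace $a'\to b'$ by the fall $c\to b'$, of height $h'-h$.
When $j(c)=j(a')-t$, its horizontal displacement is $t+t'$, and
(\ref{eq:slopes}) still holds because
\[
 t(h'-h)+(t+t')h=th'+t'h\le0 .
\]
Otherwise $j(c)=J<j(a')-t$. Then $t<0$ and $j(b')-j(c)\le0$, so
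(\ref{eq:slopes}) holds again.

For either color we have lowered $h+h'$, a contradiction.
\end{proof}

\section{A sliding lemma}

\begin{lemma}
\label{lem:slide}
Suppose that $\lambda(x)\le\rho(x)$, and that $x^L$ has distinct black balls
$a,a'$ and distinct white balls $b,b'$ satisfying {\rm(\ref{eq:order})} and
{\rm(\ref{eq:columns})}. Then some table with the row sums and the moment of
$x$ has four distinct balls, of the same respective colors and rows, for
which equality holds in {\rm(\ref{eq:columns})}.
\end{lemma}

\begin{proof}
Interchanging the colors and reversing the order of the columns, both at
once, takes left steps to left steps and right steps to right steps. It thus
preserves $\lambda$ and $\rho$. After renaming $b',a',a,b$ as $a,b,b',a'$, it
also preserves (\ref{eq:columns}) and interchanges the two alternatives in
(\ref{eq:order}). So we may assume the first alternative. Then $a$ and $a'$
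lie in two different rows, the \emph{outer rows}, which contain neither $b$
nor $b'$.

Write $\lambda=\lambda(x)$. It takes $\lambda+\rho(x)\ge2\lambda$ right steps
to go from $x^L$ to $x^R$. Let $D$ be the number of them in the outer rows.
Any $\lambda$ successive right steps from $x^L$ give a table with the row
sums and the moment of $x$. They carry black balls only to the right and
white balls only to the left, so they preserve (\ref{eq:columns}).

\medskip\noindent
{\bf Case 1.} $D\le\lambda$.\quad
There is room for $\lambda$ right steps outside the outer rows, and we make
them there. The outer rows stay left-justified, so every cell to the left of
$a$ or $a'$ holds a black ball. By choosing $a$ and $a'$ anew we can give
$j(a)+j(a')$ any value from $2$ to its present value. One of these values is
$j(b)+j(b')$.

\medskip\noindent
{\bf Case 2.} $D>\lambda$.\quad
Make $\lambda$ right steps in the outer rows. We may assume that
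(\ref{eq:columns}) is now strict, since otherwise we are done.

We first arrange that $j(a)+j(a')\le2J-1$. Suppose that $j(a)=j(a')=J$, where
$J\ge2$ by strictness. A further right step is available in an outer row, say
that of $a'$, and it does not involve $a'$. Take a ball in the cell just to
the left of $a$. If it is black, use it in place of $a$. If it is white, swap
it with $a$ and make the further right step. Either way the moment is
unchanged, $j(a)+j(a')=2J-1$, and (\ref{eq:columns}) still holds.

The rows of $b$ and $b'$ are still left-justified, so every cell to the right
of $b$ or $b'$ holds a white ball. Say $j(b)\le j(b')$, so that $j(b)<J$. We
choose $b'$ anew, one column further right each time, until it is in column
$J$. We then do the same with $b$ until it is in column $J-1$. The two balls
stay distinct, and $j(b)+j(b')$ takes every value from its initial one to
$2J-1$. One of these values is $j(a)+j(a')$.
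\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $x$ and $y$ lie in the same fiber. We use induction on $\Phi(x,y)$, for
all positive arrays $(n_{jk})$ at once. If $\Phi(x,y)=0$, the row sums agree
and Proposition \ref{prop:rows} applies.

Let $\Phi(x,y)>0$. We are free to interchange $x$ and $y$. We are also free
to reverse the order of the columns, which respects fibers, $\mathcal B$ and
$\Phi$, and interchanges $\lambda$ and $\rho$. So we may assume that
\[
 \lambda(x)=\min\{\lambda(x),\,\rho(x),\,\lambda(y),\,\rho(y)\}.
\]
Apply Lemma \ref{lem:euclid} and then Lemma \ref{lem:slide}. We obtain a
table $\tilde x$ with the row sums and the moment of $x$, and in it a rise
and a fall of equal height, on four distinct balls, with equality in
(\ref{eq:columns}). Their displacements are therefore opposite. Making both
is a move of $\mathcal B$ from $\tilde x$ to a table $x'$ in the same fiber,
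and $\Phi(x',y)<\Phi(x,y)$. Now $x$ is connected to $\tilde x$ by Proposition
\ref{prop:rows}, and $x'$ is connected to $y$ by the induction hypothesis.
\qed

\begin{thebibliography}{7}

\bibitem[Chen et~al.(2005)Chen, Dinwoodie, Dobra, and Huber]{cddh}
Y.~Chen, I.~Dinwoodie, A.~Dobra, and M.~Huber.
\newblock Lattice points, contingency tables, and sampling.
\newblock \emph{Contemp. Math.}, 374:65--78, 2005.

\bibitem[Diaconis and Sturmfels(1998)]{ds}
P.~Diaconis and B.~Sturmfels.
\newblock Algebraic algorithms for sampling from conditional distributions.
\newblock \emph{Ann. Statist.}, 26:363--397, 1998.

\bibitem[Hara et~al.(2008)Hara, Takemura, and Yoshida]{hty}
H.~Hara, A.~Takemura, and R.~Yoshida.
\newblock On connectivity of fibers with positive marginals in multiple
logistic regression.
\newblock arXiv:0810.1793, 2008. Published in \emph{J. Multivariate Anal.},
101:909--925, 2010. Statement numbers refer to the arXiv version.

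\bibitem[Kashimura et~al.(2010)Kashimura, Numata, and Takemura]{knt}
T.~Kashimura, Y.~Numata, and A.~Takemura.
\newblock Separation of integer points by a hyperplane under some weak
notions of discrete convexity.
\newblock arXiv:1002.2839, 2010.

\bibitem[Rapallo and Yoshida(2009)]{ry}
F.~Rapallo and R.~Yoshida.
\newblock Markov bases and subbases for bounded contingency tables.
\newblock arXiv:0905.4841, 2009.

\bibitem[Takemura and Aoki(2005)]{ta}
A.~Takemura and S.~Aoki.
\newblock Distance reducing Markov bases for sampling from a discrete sample
space.
\newblock \emph{Bernoulli}, 11:793--813, 2005.

\bibitem[Yoshida(2010)]{yoshida}
R.~Yoshida.
\newblock Open problems on connectivity of fibers with positive margins in
multi-dimensional contingency tables.
\newblock \emph{J. Algebraic Statistics}, 1:13--26, 2010.

\end{thebibliography}
\end{document}
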